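\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\nxt}{{\rm nxt}}
\newcommand{\prt}{{\rm par}}
\newcommand{\cov}{{\rm cov}}
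\newcommand{\ZFCm}{{\rm ZFC}^-}
\newcommand{\vare}{\varepsilon}
\newcommand{\gdl}{{\mathfrak d}_\lambda}
\newcommand{\bqz}{{{\mathbb Q}^0_\lambda}}
\newcommand{\Mkkk}{{\bf M}^\lambda_{\lambda,\lambda}}

\begin{document}

\title{There may be no very reasonable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 03E35; Secondary: 03E05, 03E17, 03E45}

\begin{abstract}
Reasonable ultrafilters exist in ZFC on every regular uncountable cardinal,
but very reasonable ones need not exist. For each regular uncountable cardinal
$\lambda$ of $\bL$, including $\aleph_1$, we find a cofinality preserving
extension of $\bL$ with no very reasonable ultrafilter on $\lambda$. This
answers questions of Shelah and of Ros{\l}anowski and Shelah.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Shelah \cite{Sh:830} proposed {\em very reasonable ultrafilters\/} as the
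counterpart of $P$--points on a regular uncountable cardinal $\lambda$. One of
the basic facts about $P$--points is his theorem that they may fail to exist
(see Wimmers \cite{Wi82}). The purpose of this paper is to prove the
corresponding theorem at $\lambda$.

Let us review what is known; the definitions are recalled in \ref{defreas}.
\begin{enumerate}
\item[(a)] Weakly reasonable ultrafilters on $\lambda$ exist in ZFC
  \cite[\S 1]{Sh:830}.
\item[(b)] If $\lambda^{<\lambda}=\lambda$ and $\cov(\Mkkk)=2^\lambda$, where
  $\Mkkk$ is the meager ideal of ${}^\lambda\lambda$, then there is a very
  reasonable ultrafilter on $\lambda$ \cite[Theorem 2.14]{Sh:830}. In
  particular there is one under GCH.
\item[(c)] For strongly inaccessible $\lambda$, it is consistent with
  $2^\lambda=\lambda^{++}$ that some very reasonable ultrafilter has a
  generating system of size $\lambda^+$, and it is also consistent with
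  $2^\lambda=\lambda^{++}$ that no ultrafilter has such a system
  (Ros{\l}anowski and Shelah \cite[\S\S 3, 4]{RoSh:890}).
\end{enumerate}
The first problem in \cite[\S 4]{Sh:830} asks whether ZFC proves that there are
reasonable, or very reasonable, ultrafilters on $\lambda$. Later it was asked
in \cite[Problem 4.6(1)]{RoSh:890} whether, consistently, {\em some\/}
$\lambda$ carries no very reasonable ultrafilter, or at least no super
reasonable one. (The last statement is announced in \cite[\S 4]{Sh:830}, but
the final version of \cite{RoSh:890} leaves it open.) We answer these
questions for every $\lambda$, without large cardinals.

\begin{theorem}
\label{main}
Let $\lambda$ be a regular uncountable cardinal.
\begin{enumerate}
\item There is a reasonable ultrafilter on $\lambda$.
\item Assume that either $\bV=\bL$, or $\lambda$ is strongly inaccessible and
  $2^\lambda=\lambda^+$. Let $\kappa=\kappa^\lambda\geq\lambda^{++}$. Then
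  some forcing notion preserves cofinalities, adds no sequences of ordinals of
  length $<\lambda$, and forces
\[\mbox{`` $\gdl=\lambda^+$, $2^\lambda=\kappa$, and there is no very
  reasonable ultrafilter on $\lambda$ ''.}\]
\end{enumerate}
\end{theorem}

Together with (b), this shows that the existence of a very reasonable
ultrafilter on, say, $\aleph_1$, $\aleph_2$ or $\aleph_{\omega+1}$ is
independent of ZFC. It also shows that in (b) the equality
$\cov(\Mkkk)=2^\lambda$ cannot be weakened to $\cov(\Mkkk)^+\geq 2^\lambda$
(see \ref{sharp}).

Part (1) is a simple consequence of (a). It is proved in the first section,
where we also extract from very reasonability a property which mentions only
subsets of $\lambda$. That property is refuted in the fourth section by an
argument adapted from the proof of Chodounsk\'y, Guzm\'an and Verner
\cite{CGV}, which simplifies Chodounsk\'y and Guzm\'an \cite{ChGu19}, that
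products of Silver forcing leave no $P$--points on $\omega$. The sets defined
by parity, the selection of coordinates by a $\Delta$--system and the final
change of one bit in each coordinate all come from there.

That argument needs a ${}^\lambda\lambda$--bounding forcing notion. For
inaccessible $\lambda$ the natural candidate is a product of generalized
Silver forcings, treated by fusion as in Baumgartner \cite{Ba76} and Kanamori
\cite{Ka80}. For a successor $\lambda$ the bounding proof breaks down, because
an initial segment of the generic object has too many possible values. In the
second and third sections we build a substitute. Its conditions are cosets of
groups in which fewer than $\lambda$ patterns occur on each initial segment.
This forcing is not designed to be $({<}\lambda)$--complete, and we pass limit
stages by condensation, an idea which goes back to Jensen's proof of
$\diamondsuit^+$ in $\bL$ and to his coding theorem \cite{BJW}. The last
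section lists two questions which we leave open.
\medskip

\noindent{\bf Notation:}\quad For undefined notions, the $\Delta$--system
lemma and the condensation lemma see Jech \cite{J}. As in \cite{Sh:830},
$p\leq q$ means that $q$ is the {\em stronger\/} condition.
\begin{enumerate}
\item Throughout, $\lambda$ is a regular uncountable cardinal, a club is a
  club of $\lambda$, and $\gdl$ is the dominating number of
  ${}^\lambda\lambda$.
\item For a club $C$ and $\alpha<\lambda$ we put
  $\nxt_C(\alpha)=\min(C\setminus(\alpha+1))$.
\item For sets, $X+Y$ is the symmetric difference.
\item If $X\subseteq\lambda\times\lambda$ then
  $X|\gamma=X\cap(\gamma\times\gamma)$, and if $X\subseteq\lambda$ then
  $X|\gamma=X\cap\gamma$.
\item $\ZFCm$ is ZFC without the power set axiom.
\end{enumerate}

\section{Reasonable and diagonal ultrafilters}
This section contains the ZFC part of the paper. We recall the notions under
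study, prove \ref{main}(1), and introduce the property which our forcing will
destroy.

\begin{definition}[{\cite[Definitions 1.4, 2.5]{Sh:830}}]
\label{defreas}
\begin{enumerate}
\item A uniform ultrafilter $D$ on $\lambda$ is {\em weakly reasonable\/} if
  for each non-decreasing unbounded $h:\lambda\longrightarrow\lambda$ some
  club $C$ satisfies $\bigcup_{\delta\in C}[\delta,\delta+h(\delta))\notin D$.
\item An element $p$ of $\bqz$ is given by a club $C^p$ of limit ordinals and,
  for each $\delta\in C^p$, an ultrafilter $d^p_\delta$ on
  $Z^p_\delta=[\delta,\nxt_{C^p}(\delta))$. We let
\[\fil(p)=\{A\subseteq\lambda: A\cap Z^p_\delta\in d^p_\delta\mbox{ for all
  large enough }\delta\in C^p\},\]
and we write $p\leq^0 q$ if $\fil(p)\subseteq\fil(q)$.
\item A weakly reasonable $D$ is {\em reasonable\/} if
  $D=\bigcup_{p\in G^*}\fil(p)$ for some $\leq^0$--directed
  $G^*\subseteq\bqz$. It is {\em very reasonable\/} if $G^*$ can be chosen so
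  that any $\lambda$ of its members have a $\leq^0$--upper bound in $G^*$.
\end{enumerate}
\end{definition}

In \cite{RoSh:889,RoSh:890} the ultrafilters $d^p_\delta$ are required to be
non-principal. Our results hold under either convention.

\begin{proposition}
\label{reas}
There is a reasonable ultrafilter on $\lambda$.
\end{proposition}

\begin{proof}
By \cite[\S 1]{Sh:830} there is a weakly reasonable ultrafilter $\cU$ on
$\lambda$. For $\alpha<\lambda$ choose a non-principal ultrafilter $d_\alpha$
on $I_\alpha=[\omega\cdot\alpha,\omega\cdot\alpha+\omega)$. Then
\[D=\big\{A\subseteq\lambda:\{\alpha<\lambda:A\cap I_\alpha\in d_\alpha\}\in
  \cU\big\}\]
is a uniform ultrafilter. Given a non-decreasing unbounded $h$, take a club
$C$ such that $S=\bigcup_{\delta\in C}[\delta,\delta+h(\delta))\notin\cU$.
Shrinking $C$, we may assume that $\omega\cdot\delta=\delta$ for $\delta\in C$.
Then $S\subseteq\bigcup_{\alpha\in S}I_\alpha\notin D$. So $D$ is weakly
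reasonable.

Let $X\in\cU$, $0\notin X$, and let $\langle\alpha_j:j<\lambda\rangle$
enumerate $X$ increasingly. Put $\beta_0=\alpha_0$ and
$\beta_j=\sup_{k<j}(\alpha_k+1)$ for $j>0$. Define $p_X\in\bqz$ as follows. Its
club is $\{\omega\cdot\beta_j:j<\lambda\}$, and its ultrafilter on
$[\omega\cdot\beta_j,\omega\cdot\beta_{j+1})\supseteq I_{\alpha_j}$ is the one
generated by $d_{\alpha_j}$. Then $A\in\fil(p_X)$ if and only if
$A\cap I_\alpha\in d_\alpha$ for all large enough $\alpha\in X$. Hence
$p_{X\cap Y}$ is a $\leq^0$--upper bound of $p_X$ and $p_Y$, and $D$ is the
union of the filters $\fil(p_X)$.
\end{proof}

\begin{definition}
\label{defdiag}
For a sequence $\bar{A}=\langle A_i:i<\lambda\rangle$ of subsets of $\lambda$
and a club $E$ let
\[W(\bar{A},E)=\bigcup_{\sigma\in E}\big(A_\sigma\cap
  [\sigma,\nxt_E(\sigma))\big).\]
A uniform ultrafilter $D$ on $\lambda$ is {\em diagonal\/} if for every
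sequence $\bar{A}=\langle A_i:i<\lambda\rangle$ of members of $D$ there is a
club $C$ such that $W(\bar{A},E)\in D$ for all clubs $E\subseteq C$.
\end{definition}

\begin{proposition}
\label{verydiag}
Every very reasonable ultrafilter is diagonal.
\end{proposition}

\begin{proof}
Let $G^*$ witness that $D$ is very reasonable and let $A_i\in D$ for
$i<\lambda$. There is $q\in G^*$ such that all the sets $A_i$ are in $\fil(q)$.
Choose $\vare_i<\lambda$ so that $A_i\cap Z^q_\delta\in d^q_\delta$ for all
$\delta\in C^q\setminus\vare_i$, and consider the club
$C_0=\{\delta\in C^q:(\forall i<\delta)(\vare_i<\delta)\}$. Weak reasonability,
applied to $h=\nxt_{C_0}$, gives a club $C\subseteq C_0$ such that
\[N=\bigcup_{\sigma\in C}[\sigma,\nxt_{C_0}(\sigma))\notin D.\]
Let $E\subseteq C$ be a club. Suppose that $\delta\in C^q\setminus\min(E)$, and
let $\sigma=\max(E\cap(\delta+1))$. Note that
$Z^q_\delta\subseteq[\sigma,\nxt_E(\sigma))$. If $\delta<\nxt_{C_0}(\sigma)$,
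then $Z^q_\delta\subseteq N$. Otherwise $\delta>\vare_\sigma$, so
$W(\bar{A},E)\cap Z^q_\delta=A_\sigma\cap Z^q_\delta\in d^q_\delta$. Therefore
$N\cup W(\bar{A},E)\in\fil(q)\subseteq D$, and hence $W(\bar{A},E)\in D$.
\end{proof}

\section{Tame sets}
Here we isolate the only consequence of $\bV=\bL$, apart from GCH, which will
be used. It is a form of $\diamondsuit^+_\lambda$ for recursive constructions.
At a limit stage, the history of the construction is guessed at {\em every\/}
large enough point of the intersection of the clubs chosen so far.

\begin{definition}
\label{defadeq}
A sequence $\bar{M}=\langle M_\gamma:\gamma<\lambda\rangle$ is {\em
adequate\/} if the following hold.
\begin{enumerate}
\item[(a)] Each $M_\gamma$ is a transitive model of $\ZFCm$,
  $\gamma\in M_\gamma$, $|M_\gamma|<\lambda$, and $M_\gamma\subseteq M_\delta$
  for $\gamma<\delta$.
\item[(b)] Suppose that a function $\Phi$ assigns a subset of
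  $\lambda\times\lambda$ to every sequence of clubs of length $<\lambda$. Then
  there are clubs $\langle E_\xi:\xi<\lambda\rangle$ such that, letting
  $X_\xi=\Phi(\langle E_\eta:\eta<\xi\rangle)$, for every limit $\nu<\lambda$
  we have
\[\nu\leq\gamma\in\bigcap_{\xi<\nu}E_\xi\quad\Rightarrow\quad
  \langle X_\xi|\gamma:\xi<\nu\rangle\in M_\gamma.\]
\end{enumerate}
\end{definition}

\begin{proposition}
\label{adeq}
If $\lambda$ is strongly inaccessible, or if $\bV=\bL$, then there is an
adequate sequence.
\end{proposition}

\begin{proof}
If $\lambda$ is strongly inaccessible, take
$M_\gamma=\cH((|\gamma|+\aleph_0)^+)$ and $E_\xi=\lambda$. So we may assume
that $\bV=\bL$ and $\lambda=\mu^+$. Let $M_\gamma=L_\beta$ for the least
$\beta>\gamma$ such that $L_\beta\prec L_\lambda$. Then \ref{defadeq}(a) holds.

Fix $\Phi$. Let $\langle\chi_\xi:\xi<\lambda\rangle$ list, in increasing order,
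the first $\lambda$ ordinals $\chi$ such that $\lambda,\Phi\in L_\chi$ and
$L_\chi\models\ZFCm$. Let $N_{\xi,\gamma}\prec L_{\chi_\xi}$ be the set of
elements definable in $L_{\chi_\xi}$ from parameters in
$\gamma\cup\{\lambda,\Phi\}$. Define clubs
\[E_\xi=\{\gamma<\lambda:\xi<\gamma\mbox{ and }
  N_{\xi,\gamma}\cap\lambda=\gamma\},\]
and let $X_\xi$ be as in \ref{defadeq}(b). The model $L_{\chi_\xi}$ correctly
computes $\langle\chi_\eta:\eta<\xi\rangle$, and hence also
$\langle E_\eta:\eta<\xi\rangle$, from $\lambda$ and $\Phi$. So there is one
formula $\psi$ such that, for all $\xi<\lambda$,
\begin{enumerate}
\item[$(*)_1$] $X_\xi$ is the unique $x$ with
  $L_{\chi_\xi}\models\psi(x,\lambda,\Phi)$.
\end{enumerate}

Let $\nu<\lambda$ be limit and let $\gamma\in\bigcap_{\xi<\nu}E_\xi$; note that
$\nu\leq\gamma$. If $\eta<\xi<\nu$, then $L_{\chi_\eta}$ is definable in
$L_{\chi_\xi}$ from $\eta,\lambda,\Phi$, so it belongs to $N_{\xi,\gamma}$.
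Consequently
$N_{\eta,\gamma}\subseteq N_{\xi,\gamma}\cap L_{\chi_\eta}\prec L_{\chi_\eta}$.
Thus $N=\bigcup_{\xi<\nu}N_{\xi,\gamma}$ satisfies $N\cap\lambda=\gamma$ and
$N\cap L_{\chi_\eta}\prec L_{\chi_\eta}$ for all $\eta<\nu$.

Let $\pi$ be the Mostowski collapse of $N$. Since $L_{\chi_\eta}$ is
transitive, the restriction of $\pi$ to $N\cap L_{\chi_\eta}$ is the collapse
of this model. By condensation its range is some $L_{\alpha_\eta}$. We have
$\pi(\lambda)=\gamma$, $\pi(\eta)=\eta$ and $\pi(X_\eta)=X_\eta|\gamma$. By
elementarity, for $\eta<\nu$:
\begin{enumerate}
\item[$(*)_2$] $\alpha_\eta$ is the $\eta$-th ordinal $\alpha$ such that
  $\gamma,\pi(\Phi)\in L_\alpha$ and $L_\alpha\models\ZFCm$,
\item[$(*)_3$] $X_\eta|\gamma$ is the unique $x$ with
  $L_{\alpha_\eta}\models\psi(x,\gamma,\pi(\Phi))$,
\item[$(*)_4$] $\gamma$ is a cardinal in $L_{\alpha_\eta}$.
\end{enumerate}
The cardinal $\mu$ is definable from $\lambda$ in $L_{\chi_0}$, so
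$\mu<\gamma$. Hence $L_\lambda$, and therefore also $M_\gamma$, contains a map
from $\mu$ onto $\gamma$. This map lies in $L_{\beta'}$ for some ordinal
$\beta'\in M_\gamma$, and $(*)_4$ implies that $\alpha_\eta<\beta'$ for all
$\eta<\nu$. In particular $\pi(\Phi)\in M_\gamma$. Now $(*)_2$ and $(*)_3$
define $\langle X_\eta|\gamma:\eta<\nu\rangle$ inside $M_\gamma$ from the
parameters $\gamma,\nu,\pi(\Phi)$. So this sequence belongs to $M_\gamma$.
\end{proof}

From now until the end of the proof of \ref{none} we fix an adequate sequence
$\bar{M}$.

\begin{definition}
A subset $X$ of $\lambda$ or of $\lambda\times\lambda$ is {\em tame\/} if
$X|\gamma\in M_\gamma$ for all $\gamma<\lambda$. For a club $C$ we put
\[F(C)=\{(i,\alpha):i<\alpha\mbox{ and }\alpha\in C\}.\]
\end{definition}

\begin{observation}
The tame subsets of $\lambda\times\lambda$ form a field of sets containing all
finite sets. If $X$ is tame, then so is each $X|\gamma$. If $C$ is a tame club,
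then $F(C)$ is tame.
\end{observation}

\begin{lemma}
\label{tameclub}
For every $X\subseteq\lambda\times\lambda$ and every club $C$ there is a tame
club $E\subseteq C$ such that $X|\delta\in M_\delta$ for all $\delta\in E$.
\end{lemma}

\begin{proof}
Apply \ref{defadeq}(b) to a function $\Phi$ which gives $X_0=X$,
$X_1=C\times C$ and $X_{n+2}=E_n\times E_n$ for $n<\omega$. Let
$E=(C\cap\bigcap_{n<\omega}E_n)\setminus\omega$. If $\delta\in E$, then
$\langle X_n|\delta:n<\omega\rangle\in M_\delta$, so $X|\delta$ and
$E\cap\delta$ are in $M_\delta$. If $\gamma<\lambda$ and
$E\cap\gamma\neq\emptyset$, then $\sigma=\sup(E\cap\gamma)$ is in $E$, and
$E\cap\gamma$ is either $E\cap\sigma$ or $(E\cap\sigma)\cup\{\sigma\}$. Hence
$E\cap\gamma\in M_\gamma$.
\end{proof}

\section{Forcing with cosets}
In this section we define the forcing notion and prove its two main
properties, amalgamation (\ref{amalg}) and fusion (\ref{fusion}).

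Fix a cardinal $\kappa\geq\lambda^{++}$. We regard the family of all subsets of
$\kappa\times\lambda$ as a group under $+$. For $y\subseteq\kappa\times\lambda$,
$S\subseteq\kappa$ and $\zeta<\kappa$ we write
$y\rest S=y\cap(S\times\lambda)$, and we call
$y(\zeta)=\{\alpha:(\zeta,\alpha)\in y\}$ the $\zeta$-th {\em row\/} of $y$.

\begin{definition}
\label{defforc}
\begin{enumerate}
\item A {\em frame\/} is a pair $(f,C)$, where $f$ is a one-to-one function
  from a subset of $\lambda$ into $\kappa$ and $C$ is a club. For
  $u\subseteq\lambda\times\lambda$ let
  $f[u]=\{(f(i),\alpha):(i,\alpha)\in u,\ i\in\dom(f)\}$. The frame determines
  the subgroup
\[\Gamma(f,C)=\{t\subseteq\kappa\times\lambda: t\rest\rng(f)=f[u]
  \mbox{ for some tame }u\subseteq F(C)\}.\]
\item We define a forcing notion $\bbP$.\\
{\bf A condition in $\bbP$} is a coset $[y,f,C]=y+\Gamma(f,C)$, where $(f,C)$
is a frame and $y\subseteq\kappa\times\lambda$ is arbitrary.\\
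{\bf The order of $\bbP$} is given by: $p\leq q$ if and only if
$q\subseteq p$.
\item $\dot{x}$ is a name for the set of all pairs $(\zeta,\alpha)$ which
  belong to every member of some condition in the generic filter.
\end{enumerate}
\end{definition}

Any member of $[y,f,C]$ may serve as its base point $y$. Whether a set belongs
to $[y,f,C]$ depends only on its rows with indices in $\rng(f)$. Compatible
conditions intersect, so we have the following.

\begin{observation}
\label{decide}
If $i\in\dom(f)$ and $(i,\alpha)\notin F(C)$, then $[y,f,C]$ forces that
$\alpha\in\dot{x}(f(i))$ if and only if $\alpha\in y(f(i))$.
\end{observation}

Let $\varphi\subseteq\lambda\times\lambda$ be a one-to-one function. We say that
$\delta<\lambda$ is {\em $\varphi$--good\/} if
$\varphi^{-1}[\delta]\subseteq\delta$ and $\varphi|\delta\in M_\delta$. This
depends only on $\varphi\cap(\lambda\times\delta)$. By \ref{tameclub}, there is
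a club of $\varphi$--good ordinals.

\begin{lemma}
\label{frames}
Let $(f,C)$ and $(g,E)$ be frames with $\rng(f)\subseteq\rng(g)$ and
$E\subseteq C$.
\begin{enumerate}
\item If $f\subseteq g$, then $\Gamma(g,E)\subseteq\Gamma(f,C)$.
\item If all members of $E$ are $(g^{-1}\circ f)$--good, then
  $\Gamma(g,E)\subseteq\Gamma(f,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad The same tame set $u$ is a witness for both groups.
\medskip

\noindent (2)\quad Let $\varphi=g^{-1}\circ f$ and let $t\rest\rng(g)=g[u]$,
where $u\subseteq F(E)$ is tame. Put
\[v=\{(i,\alpha):i\in\dom(f)\mbox{ and }(\varphi(i),\alpha)\in u\},\]
so that $t\rest\rng(f)=f[v]$. If $(i,\alpha)\in v$, then
$\varphi(i)<\alpha\in E$ and hence $i<\alpha$. Thus
$v\subseteq F(E)\subseteq F(C)$. Let $\gamma<\lambda$. If
$E\cap\gamma=\emptyset$, then $v|\gamma=\emptyset$. Otherwise let
$\sigma=\sup(E\cap\gamma)\in E$. For $(i,\alpha)\in v|\gamma$ we have
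$i,\varphi(i)<\alpha\leq\sigma$. Therefore
\[v|\gamma=\{(i,\alpha):(\exists j)((i,j)\in\varphi|\sigma\ \&\
  (j,\alpha)\in u|\gamma)\}\in M_\gamma.\]
So $v$ is tame.
\end{proof}

\begin{corollary}
\label{meet}
If fewer than $\lambda$ conditions have a common element, then they have a
common extension.
\end{corollary}

\begin{proof}
Write the conditions as $[y,f_j,C_j]$ with a common $y$. Let $g$ be a
one-to-one function from a subset of $\lambda$ onto $\bigcup_j\rng(f_j)$. Let
$E\subseteq\bigcap_jC_j$ be a club of ordinals which are
$(g^{-1}\circ f_j)$--good for every $j$. By \ref{frames}(2), $[y,g,E]$ is as
required.
\end{proof}

\begin{proposition}
\label{amalg}
Assume $2^\lambda=\lambda^+$. If $p_j\in\bbP$ for $j<\lambda^{++}$, then there
is a set of $\lambda$ indices $j$ such that the corresponding conditions have a
common extension. In particular, $\bbP$ satisfies the $\lambda^{++}$--chain
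condition.
\end{proposition}

\begin{proof}
Let $p_j=[y_j,f_j,C_j]$. Since $(\lambda^+)^\lambda=\lambda^+$, we may assume
that the sets $\rng(f_j)$ form a $\Delta$--system with a root $R$. Since
$2^\lambda=\lambda^+$, we may also assume that $C_j=C$, $y_j\rest R$ and
$f_j^{-1}\rest R$ do not depend on $j$. Then
$y=\bigcup_{j<\lambda}(y_j\rest\rng(f_j))$ belongs to $p_j$ for all
$j<\lambda$.

Choose a one-to-one function
$e:\bigcup_{j<\lambda}\rng(f_j)\longrightarrow\lambda$ such that
$e(\zeta)\geq j$ whenever $\zeta\in\rng(f_j)\setminus R$. Let
$\varphi_j=e\circ f_j$. The restriction $\varphi^*$ of $\varphi_j$ to
$f_j^{-1}[R]$ does not depend on $j$. Take clubs $E_j$ of $\varphi_j$--good
ordinals and a club $E^*$ of $\varphi^*$--good ordinals, and put
\[E=C\cap E^*\cap\mathop{\triangle}\limits_{j<\lambda}E_j.\]
Every $\delta\in E$ is $\varphi_j$--good for every $j<\lambda$. [Why? If
$j<\delta$, then $\delta\in E_j$. If $j\geq\delta$, then
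$\varphi_j\cap(\lambda\times\delta)=\varphi^*\cap(\lambda\times\delta)$ and
$\delta\in E^*$.] By \ref{frames}(2), $[y,e^{-1},E]$ extends all $p_j$ for
$j<\lambda$.
\end{proof}

\begin{theorem}
\label{fusion}
Let $p\in\bbP$ and let $\cI_i\subseteq\bbP$ be dense for $i<\lambda$. Then
there is $q\geq p$ such that, for each $i<\lambda$, the set $q$ is covered by
fewer than $\lambda$ members of $\cI_i$.
\end{theorem}

\begin{proof}
Partition $\lambda$ into sets $Y_\nu$ ($\nu<\lambda$) of size $\lambda$. By
\ref{frames}(2) we may extend $p$ and assume that $p=[y_0,f_0,C_0]$, where
$\dom(f_0)\subseteq Y_0$ and $y_0=y_0\rest\rng(f_0)$. Let $U_0=\emptyset$.

We describe a recursion whose input is an arbitrary sequence
$\langle E_\nu:\nu<\lambda\rangle$ of clubs. All choices are made according to
a fixed well ordering. The recursion produces frames $(f_\nu,C_\nu)$ and sets
$y_\nu\subseteq\rng(f_\nu)\times\lambda$ and
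$U_\nu\subseteq\lambda\times\lambda$ which depend only on
$\langle E_\xi:\xi<\nu\rangle$. The functions $f_\nu$ and the sets $U_\nu$
increase, the clubs $C_\nu$ decrease,
$\dom(f_\nu)\subseteq\bigcup_{\xi\leq\nu}Y_\xi$, and
$y_\nu\rest\rng(f_\xi)=y_\xi$ for $\xi<\nu$. At a limit $\nu\leq\lambda$ we let
$f_\nu,y_\nu,U_\nu$ be the unions, and $C_\nu$ the intersection, of the earlier
objects.

The steps $\nu<\lambda$ are divided into consecutive intervals $I_i$
($i<\lambda$). Suppose that $I_i$ is to begin at $\nu$. Let $\vare_i$ be the
least member of $C_\nu$ above all $\vare_k$ for $k<i$, and let $T_i$ be the
family of all tame subsets of $F(C_\nu)|(\vare_i+1)$. Then
$\emptyset\in T_i\subseteq M_{\vare_i+1}$, so $0<|T_i|<\lambda$. We let $I_i$
have order type $|T_i|$ and we fix an enumeration
$T_i=\{v_\xi:\xi\in I_i\}$. As $\lambda$ is regular, all the intervals $I_i$
get defined, and they cover $\lambda$.
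\smallskip

\noindent{\sc Step $\nu\in I_i$.}\quad Choose $r_\nu=[z,g,E]\in\cI_i$ extending
the condition
\[\big[y_\nu+f_\nu[U_\nu+v_\nu],\ f_\nu,\ C_\nu\setminus(\vare_i+1)\big].\]
Since $z$ belongs to the displayed condition, there is a tame
$w\subseteq F(C_\nu\setminus(\vare_i+1))$ such that
\[z\rest\rng(f_\nu)=y_\nu+f_\nu[U_\nu+v_\nu+w].\]
Using new indices from $Y_{\nu+1}$, extend $f_\nu$ to a one-to-one function
$f_{\nu+1}$ with range $\rng(f_\nu)\cup\rng(g)$. By \ref{tameclub} and
\ref{frames}(2) we may choose a tame club $B_\nu$ such that
\[B_\nu\subseteq E_\nu\cap C_\nu,\qquad \min(B_\nu)>\max(\vare_i,\nu),\qquad
  \Gamma(f_{\nu+1},B_\nu)\subseteq\Gamma(g,E).\]
Put $u_\nu=w\setminus F(B_\nu)$, which is a tame set, and let
\begin{align*}
C_{\nu+1}&=(C_\nu\cap(\vare_i+1))\cup B_\nu,\\
U_{\nu+1}&=U_\nu\cup u_\nu,\\
y_{\nu+1}&=(z\rest\rng(f_{\nu+1}))+f_{\nu+1}[U_\nu+v_\nu+w].
\end{align*}
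Note that $y_{\nu+1}\rest\rng(f_\nu)=y_\nu$. This completes the step.
\smallskip

If $\xi<\nu\in I_i$, then $C_\nu\setminus(\vare_i+1)\subseteq B_\xi$, because
the ordinals $\vare_k$ increase. Hence
\begin{enumerate}
\item[$(\oplus)_1$] the clubs $B_\nu$ decrease,
  $u_\nu\subseteq F(C_0)\setminus F(B_\nu)$, and $u_\nu\subseteq F(B_\xi)$ for
  $\xi<\nu$.
\end{enumerate}
In particular the sets $u_\nu$ are pairwise disjoint, and
$U_{\nu+1}=U_\nu+u_\nu$. So, in the notation of step $\nu$, the sets
$y_{\nu+1}+f_{\nu+1}[U_{\nu+1}+v_\nu]$ and $z\rest\rng(f_{\nu+1})$ differ by
$f_{\nu+1}[w\cap F(B_\nu)]$, which is in $\Gamma(f_{\nu+1},B_\nu)$. Therefore
\begin{enumerate}
\item[$(\oplus)_2$] $\big[y_{\nu+1}+f_{\nu+1}[U_{\nu+1}+v_\nu],\ f_{\nu+1},\
  B_\nu\big]=[z,f_{\nu+1},B_\nu]\subseteq r_\nu$.
\end{enumerate}
No $\vare_i$ is ever removed from the clubs $C_\nu$, so $C_\lambda$ is a club.

Now apply \ref{defadeq}(b) to the function
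$\Phi(\langle E_\xi:\xi<\nu\rangle)=U_\nu$, and run the recursion with the
resulting clubs.

\begin{claim}
\label{cltame}
$U_\nu$ is tame for every $\nu\leq\lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\nu$; only the limit case needs an argument. Let
$\gamma<\lambda$ and $B=\bigcap_{\xi<\nu}B_\xi$. Recall that closed intervals
of ordinals are compact.
\smallskip

\noindent{\sc Case 1:}\quad $B\cap[0,\gamma]=\emptyset$.\\
By compactness, $B_\xi\cap[0,\gamma]=\emptyset$ for some $\xi<\nu$. By
$(\oplus)_1$ we get $U_\nu|\gamma=U_{\xi+1}|\gamma\in M_\gamma$.
\smallskip

\noindent{\sc Case 2:}\quad $B\cap[0,\gamma]\neq\emptyset$.\\
Let $\sigma=\max(B\cap[0,\gamma])$. For all $\xi<\nu$ we have
$\xi<\sigma\in E_\xi$. Thus $\nu\leq\sigma<\lambda$, and \ref{defadeq}(b) gives
\[U_\nu|\sigma=\bigcup_{\xi<\nu}(U_\xi|\sigma)\in M_\sigma\subseteq M_\gamma.\]
By compactness there is $\xi<\nu$ with $B_\xi\cap[\sigma+1,\gamma]=\emptyset$.
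Consider $(j,\alpha)\in u_\eta$, where $\eta<\nu$ and $\alpha<\gamma$. By
$(\oplus)_1$ we have $j<\alpha$ and $\alpha\notin B_\eta$, so
$\alpha\neq\sigma$. If $\alpha<\sigma$, then $(j,\alpha)\in U_\nu|\sigma$. If
$\alpha>\sigma$, then $\alpha\notin B_\xi$, and so $\eta\leq\xi$. Consequently
$U_\nu|\gamma=(U_\nu|\sigma)\cup(U_{\xi+1}|\gamma)\in M_\gamma$.
\end{proof}

Let $q=[y_\lambda+f_\lambda[U_\lambda],f_\lambda,C_\lambda]$. Since $U_\lambda$
is a tame subset of $F(C_0)$, the base point of $q$ belongs to $p$. So
$q\geq p$ by \ref{frames}(1).

It remains to show that $q\subseteq\bigcup_{\nu\in I_i}r_\nu$ for each
$i<\lambda$. Let $y\in q$, say
$y\rest\rng(f_\lambda)=y_\lambda+f_\lambda[U_\lambda+u]$ with a tame
$u\subseteq F(C_\lambda)$. Then $u|(\vare_i+1)\in T_i$, so
$u|(\vare_i+1)=v_\nu$ for some $\nu\in I_i$. We have
$u+v_\nu\subseteq F(C_\lambda\setminus(\vare_i+1))\subseteq F(B_\nu)$, and
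$U_\lambda+U_{\nu+1}\subseteq F(B_\nu)$ by $(\oplus)_1$. Both sets are tame
(remember \ref{cltame}). As
\[y\rest\rng(f_{\nu+1})=y_{\nu+1}+f_{\nu+1}[U_{\nu+1}+v_\nu]+
  f_{\nu+1}[(U_\lambda+U_{\nu+1})+(u+v_\nu)],\]
it follows from $(\oplus)_2$ that $y\in r_\nu$.
\end{proof}

\begin{corollary}
\label{preserve}
Assume $2^\lambda=\lambda^+$, and let $G\subseteq\bbP$ be generic over $\bV$.
\begin{enumerate}
\item Every sequence of ordinals of length $<\lambda$ in $\bV[G]$ belongs to
  $\bV$.
\item For every function $h\in\bV[G]$ from $\lambda$ to the ordinals there is
  $H\in\bV$ such that $h(i)\in H(i)$ and $|H(i)|<\lambda$ for all $i<\lambda$.
\item Cofinalities are preserved. Every function in ${}^\lambda\lambda\cap
  \bV[G]$ is pointwise below one from $\bV$, every club in $\bV[G]$ contains a
  club from $\bV$, and $\bV[G]\models\gdl=\lambda^+$.
\item If $\kappa^\lambda=\kappa$, then $\bV[G]\models 2^\lambda=\kappa$.
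\end{enumerate}
\end{corollary}

\begin{proof}
Given $p\in\bbP$ and a name $\dot{h}$ for a function from $\lambda$ to the
ordinals, apply \ref{fusion} to the sets $\cI_i$ of conditions deciding
$\dot{h}(i)$. Let $q\geq p$ be the resulting condition.
\medskip

\noindent (1)\quad Let $\theta<\lambda$ and pick $y\in q$. For each $i<\theta$
some member of $\cI_i$ contains $y$. By \ref{meet} these conditions and $q$
have a common extension, and it decides $\dot{h}\rest\theta$.
\medskip

\noindent (2)\quad By \ref{meet}, a family of conditions which covers $q$ is
predense above $q$. So $q$ leaves fewer than $\lambda$ possible values for each
$\dot{h}(i)$.
\medskip

\noindent (3)\quad Regular cardinals $\leq\lambda$ stay regular by (1),
$\lambda^+$ does by (2), and the larger ones do by \ref{amalg}. The statement
about functions follows from (2). Applying it to $\nxt_C$ we get the statement
about clubs. As $|{}^\lambda\lambda\cap\bV|=\lambda^+$, we have
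$\gdl=\lambda^+$.
\medskip

\noindent (4)\quad A condition $[y,f,C]$ is determined by $f$, $C$ and
$y\rest\rng(f)$, so $|\bbP|\leq\kappa$. By the proof of (2), each subset of
$\lambda$ in $\bV[G]$ has a name built from at most $\lambda$ conditions. Hence
$2^\lambda\leq\kappa$ in $\bV[G]$.

For the converse we check that the rows of $\dot{x}$ are forced to be distinct.
Given $\zeta\neq\zeta'$, any condition has an extension $[y,f,C]$ with
$\zeta=f(i)$ and $\zeta'=f(i')$ for some $i,i'$. Pick $\alpha\in C$ above
$i,i'$. As $\{(i,\alpha)\}$ is tame, we may choose the base point $y$ so that
$\alpha\in y(\zeta)+y(\zeta')$. By \ref{decide}, the extension
$[y,f,C\setminus(\alpha+1)]$ forces $\dot{x}(\zeta)\neq\dot{x}(\zeta')$.
\end{proof}

\section{No very reasonable ultrafilters}
We now show that the rows of $\dot{x}$ refute the property introduced in
\ref{defdiag}. The proof follows the plan of \cite{CGV}.

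\begin{theorem}
\label{none}
Assume $2^\lambda=\lambda^+$. Then $\bbP$ forces that there is no diagonal
ultrafilter on $\lambda$.
\end{theorem}

\begin{proof}
In $\bV$, choose a representative of each class of bounded subsets of $\lambda$
modulo finite sets. For a bounded $b\subseteq\lambda$ with representative $b^*$
let $\prt(b)\in\{0,1\}$ be the parity of $|b+b^*|$. Thus
$\prt(b+\{\beta\})\neq\prt(b)$ for all $\beta<\lambda$. By \ref{preserve}(1),
$\prt$ is defined on all bounded subsets of $\lambda$ in the extension too.

Suppose that $p$ forces that $\dot{D}$ is a diagonal ultrafilter on $\lambda$.
For each $S\subseteq\lambda$ in $\bV$ fix a maximal antichain $\cA_S$ of
conditions deciding ``$S\in\dot{D}$''. By \ref{amalg} these antichains have at
most $\lambda^+$ members altogether. So there is a set $J\subseteq\kappa$ of
size at most $\lambda^+$ such that
\begin{enumerate}
\item[$(\otimes)_1$] if $a\in\cA_S$, $z\in a$ and $z^*\rest J=z\rest J$, then
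  $z^*\in a$.
\end{enumerate}

For each $\zeta\in\kappa\setminus J$, some extension of $p$ decides which of
the two sets $\{\alpha<\lambda:\prt(\dot{x}(\zeta)\cap\alpha)=e\}$, $e<2$, is
in $\dot{D}$. By \ref{amalg} we find distinct $\zeta_i\in\kappa\setminus J$ and
$e_i<2$ (for $i<\lambda$), and a condition $p_1\geq p$ which forces that all
the sets
\[\dot{A}_i=\{\alpha<\lambda:\prt(\dot{x}(\zeta_i)\cap\alpha)=e_i\}\]
are in $\dot{D}$. By \ref{defdiag} and \ref{preserve}(3) there are
$p_2\geq p_1$ and a club $C^*\in\bV$ such that
\begin{enumerate}
\item[$(\otimes)_2$] $p_2\forces$ `` $W(\langle\dot{A}_i:i<\lambda\rangle,E)
  \in\dot{D}$ for every club $E\subseteq C^*$ ''.
\end{enumerate}
Using \ref{frames}(2) and \ref{tameclub}, choose $p_3=[y,f,C]\geq p_2$ such
that $f(i+1)=\zeta_i$ for all $i<\lambda$ and $C\subseteq C^*$ is a tame club
of limit ordinals. (The other rows needed in the frame receive limit indices.)

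Next apply \ref{defdiag} to the co-bounded sets
$\lambda\setminus(\nxt_C(i)+1)$, $i<\lambda$. By \ref{preserve}(3) and
\ref{tameclub} we get $r\geq p_3$ and a tame club $E\subseteq C$ in $\bV$ such
that $r$ forces the set
\[S=\bigcup_{\sigma\in E}\{\alpha:\nxt_C(\sigma)<\alpha<\nxt_E(\sigma)\}\]
into $\dot{D}$. Split $S$, in $\bV$, into
\[S_0=\bigcup_{\sigma\in E}\{\alpha:\nxt_C(\sigma)<\alpha<\nxt_E(\sigma)\ \&\
  \prt(y(\zeta_\sigma)\cap\alpha)=e_\sigma\}\]
and $S_1=S\setminus S_0$. Extending $r$, we may assume that for some $\ell<2$
it forces $S_\ell\in\dot{D}$ and it extends a condition $a\in\cA_{S_\ell}$.
Then
\begin{enumerate}
\item[$(\otimes)_3$] $a\forces S_\ell\in\dot{D}$.
\end{enumerate}

Let
\[v=\left\{\begin{array}{ll}
\{(\sigma+1,\nxt_C(\sigma)):\sigma\in E\}&\mbox{ if }\ell=0,\\
\emptyset&\mbox{ if }\ell=1.
\end{array}\right.\]
Since $C$ consists of limit ordinals, $v\subseteq F(C)$. Since $v|\gamma$ is
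computed from $E\cap\gamma$ and $C\cap\gamma$, the set $v$ is tame. Pick
$z\in r$, and define $z^*$ to agree with $y+f[v]$ on the rows $\zeta_i$
($i<\lambda$) and with $z$ on all other rows.

\begin{claim}
$z^*\in a\cap p_3$.
\end{claim}

\begin{proof}[Proof of the Claim]
We have $z\in r\subseteq a$, and no $\zeta_i$ is in $J$. So $z^*\in a$ by
$(\otimes)_1$. As $z\in p_3$, there is a tame $u\subseteq F(C)$ with
$(z+y)\rest\rng(f)=f[u]$. The set
\[u^*=\{(j,\alpha)\in u: j\mbox{ is not a successor ordinal}\}\cup v\]
is a tame subset of $F(C)$, and $(z^*+y)\rest\rng(f)=f[u^*]$. So $z^*\in p_3$.
\end{proof}

It follows that $[z^*,f,E]\geq[z^*,f,C]=p_3$. By \ref{meet}, the conditions
$[z^*,f,E]$ and $a$ have a common extension $r^*$.

Let $\alpha\in S_\ell$, and let $\sigma\in E$ be such that
$\nxt_C(\sigma)<\alpha<\nxt_E(\sigma)$. No pair $(\sigma+1,\beta)$ with
$\beta<\alpha$ is in $F(E)$. So by \ref{decide}, $r^*$ forces
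$\dot{x}(\zeta_\sigma)\cap\alpha=z^*(\zeta_\sigma)\cap\alpha$.
\begin{itemize}
\item If $\ell=0$, this set is $(y(\zeta_\sigma)\cap\alpha)+\{\nxt_C(\sigma)\}$,
  and $\prt(y(\zeta_\sigma)\cap\alpha)=e_\sigma$.
\item If $\ell=1$, this set is $y(\zeta_\sigma)\cap\alpha$, and
  $\prt(y(\zeta_\sigma)\cap\alpha)\neq e_\sigma$.
\end{itemize}
In both cases $r^*\forces\alpha\notin\dot{A}_\sigma$. Thus $r^*$ forces that
$S_\ell$ is disjoint from $W(\langle\dot{A}_i:i<\lambda\rangle,E)$. But by
$(\otimes)_2$ and $(\otimes)_3$ it forces both sets into $\dot{D}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is \ref{reas}. Under either assumption of part (2) we have
$2^\lambda=\lambda^+$, and by \ref{adeq} there is an adequate sequence. The
forcing notion $\bbP$ is as required by \ref{preserve}, \ref{none} and
\ref{verydiag}.
\end{proof}

\begin{corollary}
\label{sharp}
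Every regular uncountable cardinal $\lambda$ of $\bL$ satisfies the following
in some cofinality preserving extension of $\bL$:
\begin{enumerate}
\item[(a)] $\lambda^{<\lambda}=\lambda$, $\cov(\Mkkk)=\gdl=\lambda^+$ and
  $2^\lambda=\lambda^{++}$,
\item[(b)] there is no very reasonable ultrafilter on $\lambda$, and no super
  reasonable or strongly reasonable one in the sense of \cite{RoSh:890}.
\end{enumerate}
\end{corollary}

\begin{proof}
Force with $\bbP$ over $\bL$, taking $\kappa=\lambda^{++}$. By
\ref{preserve}(1), $\lambda^{<\lambda}=\lambda$ still holds. The space
${}^\lambda\lambda$ is never a union of $\lambda$ nowhere dense sets. By
\ref{preserve}(3) it is the union of the $\lambda^+$ nowhere dense sets
$\{h:(\forall i<\lambda)(h(i)\leq g(i))\}$, where
$g\in{}^\lambda\lambda\cap\bL$. So $\cov(\Mkkk)=\lambda^+$. Super reasonable and
strongly reasonable ultrafilters are very reasonable by \cite[\S 1]{RoSh:890}.
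The rest is \ref{main}(2).
\end{proof}

\section{Open problems}
Our construction treats one cardinal at a time, and it cannot simply be
repeated at two consecutive cardinals. The forcing for $\lambda$ makes
$2^\lambda>\lambda^+$, whereas by \ref{tameclub} an adequate sequence for
$\lambda^+$ implies $2^\lambda=\lambda^+$.

\begin{problem}
Is it consistent that no regular uncountable cardinal carries a very reasonable
ultrafilter? Can $\aleph_1$ and $\aleph_2$ both fail to carry one?
\end{problem}

In all our models $\gdl<2^\lambda$. On $\omega$, Ketonen \cite{Ke76} obtained
$P$--points from ${\mathfrak d}=2^{\aleph_0}$, and we do not know whether the
parallel statement is true.

\begin{problem}
Does $\gdl=2^\lambda$ imply that there is a very reasonable ultrafilter on
$\lambda$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba76} J.~E. Baumgartner, {\em Almost-disjoint sets, the dense set
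problem and the partition calculus}, Ann. Math. Logic {\bf 9} (1976), 401--439.

\bibitem{BJW} A. Beller, R. Jensen and P. Welch, {\em Coding the universe},
London Math. Soc. Lecture Note Ser. 47, Cambridge University Press, 1982.

\bibitem{ChGu19} D. Chodounsk\'y and O. Guzm\'an, {\em There are no P-points in
Silver extensions}, Israel J. Math. {\bf 232} (2019), 759--773.

\bibitem{CGV} D. Chodounsk\'y, O. Guzm\'an and J. Verner, {\em An easy proof
that there may be no P-points}, arXiv:2608.26454 (2026).

\bibitem{J} T. Jech, {\em Set theory}, third millennium edition, Springer,
2003.

\bibitem{Ka80} A. Kanamori, {\em Perfect-set forcing for uncountable
cardinals}, Ann. Math. Logic {\bf 19} (1980), 97--114.

\bibitem{Ke76} J. Ketonen, {\em On the existence of $P$-points in the
Stone--\v{C}ech compactification of integers}, Fund. Math. {\bf 92} (1976),
91--94.

\bibitem{RoSh:889} A. Ros{\l}anowski and S. Shelah, {\em Generating
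ultrafilters in a reasonable way}, Math. Log. Q. {\bf 54} (2008), 202--220.

\bibitem{RoSh:890} A. Ros{\l}anowski and S. Shelah, {\em Reasonable
ultrafilters, again}, Notre Dame J. Form. Log. {\bf 52} (2011), 113--147.

\bibitem{Sh:830} S. Shelah, {\em The combinatorics of reasonable
ultrafilters}, Fund. Math. {\bf 192} (2006), 1--23.

\bibitem{Wi82} E.~L. Wimmers, {\em The Shelah $P$-point independence theorem},
Israel J. Math. {\bf 43} (1982), 28--48.

\end{thebibliography}

\end{document}
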